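\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lem}{\stackrel{{}_*}{<}}
\newcommand{\gem}{\stackrel{{}_*}{>}}
\newcommand{\eqm}{\stackrel{{}_*}{=}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sm}{\overline{\mathbf{m}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\prefix}{\sqsubseteq}

\title{Blind and uniform randomness for ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

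\begin{document}
\maketitle

\begin{abstract}
Bienvenu, G\'acs, Hoyrup, Rojas and Shen proved that blind (oracle-free)
randomness agrees with uniform randomness in every effectively compact,
effectively orthogonal class of measures. They asked whether the two notions
can differ for an ergodic measure.

We determine the ergodic measures for which they agree. Two conditions are
necessary and sufficient: one sample from the measure must give the same a
priori probability as the measure itself, and blind tests must separate the
measure from every other ergodic one. Each condition can fail while the other
holds. The set of ergodic measures for which the notions agree is complete
coanalytic, so it has no Borel description.

On the way we obtain a Levin--Schnorr theorem for blind randomness, valid for
the typical sequences of any ergodic measure. We also show that in the original
theorem, classical orthogonality can replace effective orthogonality.
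\end{abstract}

\section{Introduction}

There are two ways to test a sequence against a non-computable measure $P$.
A \emph{uniform} test receives $P$ as an argument. A \emph{blind} test is a
lower semicomputable function of the sequence alone, and $P$ enters only through
the bound on its integral. Uniform randomness implies blind randomness. The
converse may fail, because the measure can carry information that helps to find
regularities.

Kjos-Hanssen~\cite{KH10} showed that the two notions agree for Bernoulli
measures. Bienvenu, G\'acs, Hoyrup, Rojas and Shen~\cite[Theorem 5.41]{BGHRS}
extended this to all members of an effectively compact, effectively orthogonal
class. In such a class they also reduced the universal test to the class test
together with a separator \cite[Theorem 8.15]{BGHRS}. They noted that a
condition on $P$ itself would be preferable. They also showed that some ergodic
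measures lie in no effectively compact class of ergodic measures, and asked
whether the two notions can differ for an ergodic measure
\cite[Section 8]{BGHRS}.

Our main result, Theorem~\ref{thm:main}, is an exact criterion for all ergodic
measures on binary sequences. It uses the quantity
\[
  \sm_P(i)=\int \m(i\mid y)\,P(dy),
\]
the a priori probability of $i$ when the oracle is one sample from $P$.
Blind and uniform randomness agree for an ergodic $P$ if and only if
\begin{enumerate}[(1)]
\item $\m(i\mid P)=O(\sm_P(i))$, and
\item for each ergodic $Q\ne P$, some blind test for $P$ has infinite
$Q$-integral.
\end{enumerate}
The first condition governs the typical sequences, those with the correct
frequencies of all words. It holds exactly when, on these sequences, the
universal test for $P$ reduces to the universal test for the class of stationary
measures. The second condition says that blindly random sequences are typical.
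Neither implies the other, and in particular the question above has a positive
answer.

For measures that are not ergodic we give no exact criterion. We do weaken the
hypothesis of the theorem of~\cite{BGHRS} in its full generality
(Corollary~\ref{cor:compact}). We also show that no Borel condition on $P$ can
be an exact criterion, even among ergodic measures (Theorem~\ref{thm:nonborel}).

Several earlier results are close to ours. Takahashi~\cite{Tak} proved a
Levin--Schnorr theorem for blind randomness when $\log P(w)$ can be computed
within an additive constant. Porter~\cite{Por} showed that unrelativized
complexity does not give such a theorem for Bernoulli measures.
Hoyrup~\cite{Hoy} described the random sequences of a computable mixture of
measures in terms of its components. Condition (1) is a lowness property, and
its analysis is modelled on the theory of oracles that are low for
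Martin-L\"of randomness~\cite{Nies,DNWY,KH07,KMS}. That theory uses independent
sets of known measure. Here the measure is unknown, and we count along the
orbit of the sample instead.

The paper is organized as follows. Section~\ref{sec:tests} collects definitions
and known facts. Section~\ref{sec:compact} treats effectively compact classes.
Section~\ref{sec:blind} describes the typical sequences that are blindly random.
The criterion is proved in Section~\ref{sec:criterion}, and the examples are
built in Section~\ref{sec:examples}.

\begin{notation}
We write $f\lem g$ for $f=O(g)$, and $f\eqm g$ if also $g\lem f$. The space of
infinite binary sequences is $\Omega$, and $x(1:n)$ is the prefix of $x$ of
length $n$. We write $w\prefix x$ if the word $w$ is a prefix of $x$. The
cylinder $w\Omega$ has indicator function $1_w$ and measure $P(w)$. The left
shift is $T$, and $S_nf=f+f\circ T+\dots+f\circ T^{n-1}$. Words and pairs are
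identified with positive integers in a computable way.
\end{notation}

\section{Tests and a priori probability}\label{sec:tests}

We follow the terminology of~\cite{BGHRS}, and cite its statements by their
numbers in the arXiv version. Except in Section~\ref{sec:compact}, the space is
$\Omega$.

A \emph{basic} function on $\Omega$ has rational values and depends on finitely
many bits. A basic function of $(x,P)$ depends on finitely many bits of $x$ and
is computable in $P$. A nonnegative function is lower semicomputable when it is
the limit of a computable increasing sequence of nonnegative basic functions.
It is lower semicomputable \emph{from $P$} when it comes from a lower
semicomputable function of two arguments by fixing the second one at $P$.

\begin{definition}[Tests]
A \emph{uniform test} is a lower semicomputable $t(x,P)\ge0$ with
$\int t(x,P)\,P(dx)\le1$ for all $P$. A \emph{blind test} for $P$ is a lower
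semicomputable $t(x)\ge 0$ with $\int t\,dP\le1$. A \emph{test for a class}
$\cC$ is a blind test for all its members. A point is \emph{uniformly}
(\emph{blindly}) \emph{random} for $P$ if all uniform (blind) tests are finite
on it.
\end{definition}

Any $P$-integrable lower semicomputable $t\ge0$ is a constant multiple of a
blind test, so it is finite on the blindly random points.

\begin{proposition}[{\cite[Theorems 5.8, 5.12, 5.23]{BGHRS}}]\label{prop:known}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item There is a uniform test $\ut(x,P)$ that is largest within a constant
factor.
\item If $f\ge0$ is lower semicomputable from $P$ and $\int f\,dP\le1$, then
$f(x)\lem\ut(x,P)$.
\item An effectively compact class $\cC$ has a largest test $\ut_\cC$, and
$\ut_\cC(x)\eqm\min_{P\in\cC}\ut(x,P)$.
\end{enumerate}
\end{proposition}

Let $z$ range over sequences or over measures. The \emph{a priori probability}
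$\m(i\mid z)$ is the largest, within a constant factor, lower semicomputable
function with $\sum_i\m(i\mid z)\le1$ for all $z$ \cite[Section 7.4]{BGHRS}.
It is positive. For fixed $z$, every summable nonnegative sequence that is lower
semicomputable from $z$ is $O(\m(i\mid z))$. For a sequence $y$, the value
$-\log\m(i\mid y)$ is prefix complexity with oracle $y$, within a constant.
Without a condition we write $\m(i)$.

\begin{definition}[A priori probability from a sample]
For a measure $P$, let $\sm_P(i)=\int\m(i\mid y)\,P(dy)$.
\end{definition}

This function is lower semicomputable in $(i,P)$ and its sum over $i$ is at
most $1$. Therefore $\m(i)\lem\sm_P(i)\lem\m(i\mid P)$.

Let $\cS$ be the class of stationary measures. It is effectively compact, so the
test $\ut_\cS$ exists.

\begin{definition}[Typical sequences]
A sequence $x$ is \emph{typical} for $P\in\cS$ if $S_n1_w(x)/n\to P(w)$ for
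every word $w$.
\end{definition}

For a typical $x$ and a lower semicontinuous $g\ge0$, approximation by basic
functions gives
\begin{equation}\label{eq:liminf}
  \liminf_n S_ng(x)/n\ge\int g\,dP.
\end{equation}
The next fact rests on V'yugin's effective ergodic theorem~\cite{Vyu}.

\begin{proposition}[{\cite[proof of Theorem 8.7]{BGHRS}}]\label{prop:typical}
A sequence that is uniformly random for an ergodic measure is typical for it.
\end{proposition}

Finally, the maximal ergodic theorem~\cite{Pet} says that
$\int_Ef\,dQ\ge0$ for stationary $Q$, integrable $f$ and
$E=\{x:\exists n\ S_nf(x)>0\}$. For $f=g-c1_A$ with $g\ge0$ and $c>0$ it gives
\begin{equation}\label{eq:maximal}
  c\cdot Q\{x\in A:\exists n\ \ S_ng(x)>c\,S_n1_A(x)\}\le\int g\,dQ.
\end{equation}

\section{Effectively compact classes}\label{sec:compact}

In this section $X$ is any constructive metric space; tests and basic functions
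on it are as in \cite[Section 7]{BGHRS}.

\begin{definition}
A class $\cC$ of measures is \emph{orthogonal} if there is a Borel map
$\varphi:X\to\cC$ such that $\varphi(x)=P$ for $P$-almost all $x$, for every
$P\in\cC$. It is \emph{effectively orthogonal} if no point is uniformly random
for two of its members.
\end{definition}

In \cite[Theorem 8.10]{BGHRS}, effective orthogonality of an effectively compact
class is derived from the existence of a lower semicontinuous separator. The
continuity assumption is not needed. The additional idea is the minimax argument
of Kraft and Le Cam~\cite{Kraft}; the last paragraph of the proof is as
in~\cite{BGHRS}.

\begin{theorem}\label{thm:compact}
An effectively compact class is effectively orthogonal if and only if it is
orthogonal.
\end{theorem}

\begin{proof}
Let $\cC$ be effectively orthogonal. Define $\varphi(x)$ as the member of $\cC$
for which $x$ is uniformly random, or as some fixed member if there is none.
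For closed $\mathcal D\subseteq\cC$ the function
$\min_{P\in\mathcal D}\ut(x,P)$ is lower semicontinuous, so it is finite on a
Borel set. Hence $\varphi$ is Borel, and $\cC$ is orthogonal.

Conversely, let $\varphi$ witness orthogonality and let $P_1\ne P_2$ be in
$\cC$. Intersecting $\cC$ with two small closed basic balls gives disjoint
effectively compact classes $\cC_1\ni P_1$ and $\cC_2\ni P_2$. For continuous
$h:X\to[0,1]$, define a continuous function on $\cC_1\times\cC_2$ by
\[
  G_h(P,Q)=\int h\,dP+\int(1-h)\,dQ.
\]
We claim that for every $\varepsilon>0$ some $h$ has $\max G_h<\varepsilon$.
Otherwise the convex set of all $G_h$ is disjoint from the open convex set
$\{G:\max G<\varepsilon\}$. The Hahn--Banach theorem then gives a probability
measure $\xi$ on $\cC_1\times\cC_2$ with $\int G_h\,d\xi\ge\varepsilon$ for all
$h$. In terms of the mixtures $\bar P=\int P\,d\xi$ and $\bar Q=\int Q\,d\xi$,
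this reads
\[
  \int h\,d\bar P+\int(1-h)\,d\bar Q\ge\varepsilon.
\]
But $\bar P$ and $\bar Q$ are concentrated on the disjoint sets
$\varphi^{-1}(\cC_1)$ and $\varphi^{-1}(\cC_2)$. By regularity and Urysohn's
lemma, some $h$ violates the inequality. This proves the claim.

The function $h$ is an increasing limit of nonnegative basic functions, so by
Dini's theorem on $\cC_2$ it can be replaced by one of them. By effective
compactness, the condition $\max G_h<2^{-k}$ is enumerable for basic functions
truncated to $[0,1]$. Search for such a function $h_k$ for each $k\ge1$. Then
$\sum_kh_k$ is a test for $\cC_1$ and $\sum_k(1-h_k)$ is a test for $\cC_2$.
At every point one of the sums is infinite, so no point is uniformly random for
both $P_1$ and $P_2$.
\end{proof}

Combining this with \cite[Theorem 5.41]{BGHRS}, which is extended to metric
spaces in Section 8 of that paper, we get:

\begin{corollary}\label{cor:compact}
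Blind and uniform randomness coincide for every member of an effectively compact
orthogonal class.
\end{corollary}

\section{Blind tests on typical sequences}\label{sec:blind}

For an ergodic measure, blind tests detect nothing on a typical sequence beyond
what the single test $\ut_\cS$ detects. No effectivity assumption on the measure
is needed.

\begin{theorem}\label{thm:blind}
Let $P$ be ergodic.
\begin{enumerate}[\upshape(a)]
\item If $t$ is a blind test for $P$, then $t(x)\lem\ut_\cS(x)$ for all $x$
typical for $P$. The constant depends only on $t$.
\item For $x$ typical for $P$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $x$ is blindly random for $P$;
\item $\ut_\cS(x)<\infty$;
\item $\sup_{w\prefix x}\sm_P(w)/P(w)<\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

(The quotient is infinite if $P(w)=0$.) The proof needs two lemmas. The first
says that a sequence can be used to estimate both $P$ and $\sm_P$, and that the
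errors of estimation are affordable for every stationary measure.

\begin{lemma}\label{lem:ratio}
For every $c$ there is a $c'$ with the following property. If $x$ is typical for
$P\in\cS$, and $w\prefix x$ and $k\ge0$ satisfy $2^kP(w)\le c\,\sm_P(w,k)$, then
$2^k\le c'\,\ut_\cS(x)$.
\end{lemma}

\begin{proof}
Take an integer $q>c$. Let $g_{w,k}(y)=q\,\m(w,k\mid y)$ and
\[
  E_{w,k}=\{y\in w\Omega:\exists n\ \ S_ng_{w,k}(y)>2^kS_n1_w(y)\}.
\]
These sets are effectively open, uniformly in $w,k$. By~\eqref{eq:maximal},
$2^kQ(E_{w,k})\le q\,\sm_Q(w,k)$ for all $Q\in\cS$. Hence
$q^{-1}\sum_{w,k}2^k1_{E_{w,k}}$ is a test for $\cS$, and is $\lem\ut_\cS$.
Under the hypothesis of the lemma, \eqref{eq:liminf} gives
\[
  \liminf_nS_ng_{w,k}(x)/n\ge q\,\sm_P(w,k)>2^kP(w)=\lim_n2^kS_n1_w(x)/n.
\]
So $x\in E_{w,k}$.
\end{proof}

The second lemma turns a bound that holds on average into one that holds at
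every point. It is an effective form of the filling scheme of Chacon and
Ornstein~\cite{CO}.

\begin{lemma}[Filling]\label{lem:filling}
Let $f_1,f_2,\dots$ be a computable sequence of nonnegative basic functions.
There is a $c$ such that every ergodic $P$ with $\sum_i\int f_i\,dP<1$ satisfies
$\int f_i\,dP\le c\,\sm_P(i)$ for all $i$.
\end{lemma}

\begin{proof}
Each point has capacity $1$. The mass $f_i$ is released at stage $i$, and
whatever does not fit is shifted and tried again. We define basic functions
$g_i^s$ (placed mass) and $u_i^s$ (unplaced mass), both zero for $s<i$. At stage
$s\ge1$ let $v_s=f_s$, and $v_i=u_i^{s-1}\circ T$ for $i<s$. For
$i=1,\dots,s$ in turn, put
\[
  d_i=\min\Bigl(v_i,\ 1-\sum_lg_l^{s-1}-\sum_{l<i}d_l\Bigr),\qquad
  g_i^s=g_i^{s-1}+d_i,\qquad u_i^s=v_i-d_i.
\]
All these functions are nonnegative and $\sum_ig_i^s\le1$. The limits
$g_i=\lim_sg_i^s$ are lower semicomputable uniformly in $i$, and
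$\sum_ig_i\le1$. Thus $g_i(y)\le c\,\m(i\mid y)$ for a constant $c$, and it is
enough to prove $\int g_i\,dP=\int f_i\,dP$.

By stationarity, $\int(g_i^s+u_i^s)\,dP=\int f_i\,dP$ for $s\ge i$. Hence
$\int\sum_ig_i\,dP<1$, and the set $Z=\{y:\sum_ig_i(y)<1\}$ has positive
measure. On $Z$ the capacity is never exhausted, so all $u_i^s$ vanish there.
Also $u_i^s\le u_i^{s-1}\circ T$ for $s>i$. Therefore $T^ay\in Z$ implies
$u_i^s(y)=0$ for all $s\ge i+a$. By ergodicity, almost every $y$ has such an
$a$. Since $u_i^s\le\max f_i$, we get $\int u_i^s\,dP\to0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blind}]
Let $t$ be a blind test. Write the open set $\{t>2^k\}$, for $k\ge0$, as the
union of the cylinders of a prefix-free set $W_k$ that is decidable uniformly in
$k$. Let $f_{w,k}=2^{k-2}1_w$ if $w\in W_k$, and $f_{w,k}=0$ otherwise. Then
$\sum f_{w,k}\le t/2$, so Lemma~\ref{lem:filling} applies. We obtain
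\begin{equation}\label{eq:witness}
  t(x)>2^k\quad\Longrightarrow\quad
  2^kP(w)\lem\sm_P(w,k)\ \text{ for some }w\prefix x.
\end{equation}
For typical $x$, Lemma~\ref{lem:ratio} now gives $2^k\lem\ut_\cS(x)$. Since also
$\ut_\cS\gem1$, this proves (a).

In (b), (i) implies (ii) because $\ut_\cS$ is a blind test for $P$. If (iii)
fails, then for each $k$ some $w\prefix x$ has $4^kP(w)\le\sm_P(w)$. As
$2^{-k}\sm_P(w)\lem\sm_P(w,k)$, Lemma~\ref{lem:ratio} gives
$\ut_\cS(x)=\infty$. So (ii) implies (iii). Finally, if $t(x)=\infty$ for a
blind test $t$, then \eqref{eq:witness} and $\sm_P(w,k)\lem\sm_P(w)$ show that
(iii) fails.
\end{proof}

\section{When the two notions coincide}\label{sec:criterion}

\begin{definition}
An ergodic measure $P$ is \emph{sample-low} if $\m(i\mid P)\lem\sm_P(i)$. It is
\emph{separated} if for every ergodic $Q\ne P$ some blind test $t$ for $P$ has
$\int t\,dQ=\infty$.
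\end{definition}

\begin{theorem}[Criterion]\label{thm:main}
Blind and uniform randomness coincide for an ergodic measure if and only if it
is sample-low and separated.
\end{theorem}

We treat typical and non-typical sequences in turn.

\subsection{Typical sequences}

\begin{theorem}\label{thm:low}
For an ergodic measure $P$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $P$ is sample-low.
\item $\ut(x,P)\eqm\ut_\cS(x)$ for all $x$ typical for $P$.
\item Every typical, blindly random sequence is uniformly random.
\item Every sequence that lies in no $P$-null effective $G_\delta$ set is
uniformly random.
\item The function $\ut(\cdot,P)$ is essentially bounded on some effectively
closed set of positive measure.
\item For $P$-almost every $y$ we have $\m(i\mid P)=O(\m(i\mid y))$, with a
constant depending on $y$.
\end{enumerate}
\end{theorem}

Statement (b) is the analogue, without compactness, of the decomposition of the
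universal test in \cite[Theorem 8.15]{BGHRS}. Convergence of frequencies plays
the role of the separator.

Before proving the theorem we establish two lemmas. The first is the usual
passage from a test to a priori probability. For a computable measure one takes
the shortest prefix on which the test is seen to be large. That choice is not
semicomputable in $P$, so we allow two prefixes.

\begin{lemma}\label{lem:prefix}
If $k\ge0$ and $\ut(x,P)>2^k$, then $2^kP(w)\lem\m(w,k\mid P)$ for some
$w\prefix x$. The constant is absolute.
\end{lemma}

\begin{proof}
Write $\ut$ as the limit of a computable increasing sequence of basic functions
$t_n(x,P)$. By repeating terms, we may assume that $t_0=0$ and that $t_n$
depends only on the first $n$ bits of $x$. Fix $k$ and let
$\theta_n=2^k(1+2^{-n})$. Let $W_k(P)$ consist of the words $w$, of length
$n\ge1$, such that
\[
  t_n(\cdot,P)>\theta_n\quad\text{and}\quad t_{n-1}(\cdot,P)<\theta_{n-2}
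  \quad\text{on }w\Omega.
\]
This condition on $P$ is effectively open, uniformly in $w,k$.

If $\ut(x,P)>2^k$, the least $n$ with $t_n(x,P)>\theta_n$ gives a prefix of $x$
in $W_k(P)$. For $n'\ge n+2$ we have
$t_{n'-1}(x,P)>\theta_n\ge\theta_{n'-2}$, so $x$ has at most two such prefixes.
If $\ut(x,P)\le2^k$, it has none. Therefore
\[
  \sum_k\sum_{w\in W_k(P)}2^kP(w)\le2\sum_k2^kP\{x:\ut(x,P)>2^k\}\le4.
\]
The function equal to $2^{k-2}P(w)$ for $w\in W_k(P)$ and to $0$ elsewhere is
lower semicomputable, so it is $\lem\m(w,k\mid P)$.
\end{proof}

The second lemma is the main step of the converse direction. Knowing $P$, a test
can force the orbit of a sample to leave $F$ for long stretches at prescribed
scales. The sample can observe these gaps, and so receives a message from $P$.

\begin{lemma}[Gaps]\label{lem:gaps}
Let $P$ be ergodic, and let $\ut(\cdot,P)$ be essentially bounded on an
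effectively closed set $F$ with $P(F)>0$. Then
$\m(i\mid P)=O(\m(i\mid y))$ for almost every $y$.
\end{lemma}

\begin{proof}
An ergodic measure with an atom is uniform on a periodic orbit. It is then
computable and there is nothing to prove. So assume that $P$ has no atoms. In
the lexicographic order, the function
\[
  \Phi(y)=P\{z:z<y\}=P\{z:z\le y\}
\]
is both lower and upper semicomputable from $P$, and is uniformly distributed on
$[0,1]$.

Enumerate all pairs $(i_j,k_j)$ with $k_j\ge0$, for $j=1,2,\dots$. Call $j$
\emph{active} if $\m(i_j\mid P)>2^{-k_j}$. The active indices are enumerable
from $P$, and the sum of $2^{-k_j}$ over them is at most $2$.

\emph{Step 1: sets that $F$ must avoid.} For a parameter $r\ge1$ put
\[
  L_j=2^j,\qquad n_j=4^r2^{k_j}L_j,\qquad\varepsilon_j=2^{-j}/(2n_j).
\]
Let $\rho_j(y)$ be the least $a\ge0$ with $\Phi(T^ay)<\varepsilon_j$; it is
finite almost everywhere. Let
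\[
  B_j=\{y:\ \rho_j(y)\bmod n_j\ge n_j-L_j\}.
\]
Since $\{\rho_j=a+1\}\subseteq T^{-1}\{\rho_j=a\}$, the probability of
$\rho_j=a$ does not increase with $a$. Hence
$P(B_j)\le L_j/n_j=4^{-r}2^{-k_j}$. If we require in addition that
$\Phi(T^ay)>\varepsilon_j$ for $a<\rho_j(y)$, we change $B_j$ by a null set and
make it effectively open from $P$, uniformly in $j,r$.

Let $U_r$ be the union of these open sets over the active $j$. Then
$P(U_r)\le2\cdot4^{-r}$, and Proposition~\ref{prop:known}(b) gives
$\sum_r2^{r-1}1_{U_r}\lem\ut(\cdot,P)$. For large $r$, therefore,
$P(F\cap U_r)=0$. Fix such an $r$. Almost surely, no shift of $y$ lies in
$F\cap B_j$ for an active $j$.

\emph{Step 2: active indices produce gaps.} Define, without any oracle, the
uniformly effectively open sets
\[
  V_j=\{y:\ \exists a\in\{1,\dots,n_j\}\ \ 
  T^ay,\,T^{a+1}y,\dots,T^{a+L_j-1}y\notin F\}.
\]
We have $P\{\rho_j<2n_j\}\le2n_j\varepsilon_j=2^{-j}$. By the Borel--Cantelli
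lemma, almost every $y$ has $2n_j\le\rho_j(y)<\infty$ for all but finitely many
$j$. For such $j$ choose $a\in\{1,\dots,n_j\}$ with
$\rho_j(y)-a\equiv-1\pmod{n_j}$. For $0\le b<L_j$ we have
$\rho_j(T^{a+b}y)=\rho_j(y)-a-b$, so $T^{a+b}y\in B_j$. By Step 1, almost every
$y$ lies in $V_j$ for all but finitely many active $j$.

\emph{Step 3: there are not too many gaps.} Let
\[
  D_l=\{y:y,Ty,\dots,T^{l-1}y\notin F\},\qquad G_l=F\cap T^{-1}D_l.
\]
Then $P(G_l)=P(D_l)-P(D_{l+1})$, so $\sum_{l\ge1}P(G_l)\le1$; this is Kac's
inequality. The sets $G_l$ decrease, so $\sum_jL_jP(G_{L_j})\le2$.

If $y\in F\cap V_j$, consider the last visit to $F$ before the gap. It shows that
$T^ay\in G_{L_j}$ for some $0\le a<n_j$. Thus
$P(F\cap V_j)\le n_jP(G_{L_j})$, and
\[
  \sum_j2^{-k_j}P(F\cap V_j)\le4^r\sum_jL_jP(G_{L_j})<\infty.
\]

\emph{Step 4: decoding.} The sequence
\[
  \nu_y(i)=\sum_{j:\,i_j=i}2^{-k_j}1_{V_j}(y)
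\]
is lower semicomputable from $y$. By Step 3 it is summable for almost every
$y\in F$, and then $\nu_y(i)=O(\m(i\mid y))$. Every $i$ has an active $j$ with
$i_j=i$ and $2^{-k_j}\ge\m(i\mid P)/2$. By Step 2, almost surely
$\nu_y(i)\ge\m(i\mid P)/2$ for all but finitely many $i$. This proves the
assertion for almost every $y\in F$. By ergodicity, almost every $y$ has a shift
$T^ay$ for which the assertion holds, and
$\m(i\mid T^ay)=O(\m(i\mid y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(a)$\Rightarrow$(b). We always have $1\lem\ut_\cS(x)\lem\ut(x,P)$. Let $x$ be
typical and $\ut(x,P)>2^k$. By Lemma~\ref{lem:prefix} and (a), some
$w\prefix x$ has $2^kP(w)\lem\sm_P(w,k)$. Lemma~\ref{lem:ratio} gives
$2^k\lem\ut_\cS(x)$.

(b)$\Rightarrow$(c). The function $\ut_\cS$ is a blind test for $P$.

(c)$\Rightarrow$(d). A blind test is infinite on a null effective $G_\delta$
set. For a rational $q>P(w)$, the set of $x$ with $S_n1_w(x)>qn$ for infinitely
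many $n$ is also a null effective $G_\delta$ set, and similarly for $q<P(w)$.
So a sequence as in (d) is blindly random and typical.

(d)$\Rightarrow$(e). The argument is of the kind used in~\cite{DNWY}. Suppose
that (e) fails, and list all null effective $G_\delta$ sets as $N_1,N_2,\dots$.
We build effectively closed sets $\Omega=F_0\supseteq F_1\supseteq\dotsm$ of
positive measure. The open set $\{x:\ut(x,P)>n\}$ meets $F_{n-1}$ in positive
measure, hence so does some cylinder inside it. Intersect $F_{n-1}$ with this
cylinder. Then remove an effectively open set containing $N_n$, small enough to
leave positive measure, and call the result $F_n$. By compactness, some $x$ lies
in all $F_n$. It avoids every $N_n$ and has $\ut(x,P)=\infty$, so (d) fails.

(e)$\Rightarrow$(f) is Lemma~\ref{lem:gaps}.

(f)$\Rightarrow$(a). One constant works on a set of $y$ of positive measure.
Integrate over this set.
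\end{proof}

\begin{remark}\label{rem:sufficient}
The last step shows that $P$ is sample-low whenever it is computable from each
$y$ in a set of positive measure. It is also sample-low if
$\m(i\mid P)\lem\m(i)$.
\end{remark}

\subsection{Non-typical sequences}

\begin{lemma}\label{lem:limit}
Let $x$ be blindly random for $P\in\cS$, and let $R$ be a limit point of the
empirical measures $\frac1n\sum_{a<n}\delta_{T^ax}$. Then every blind test for
$P$ is $R$-integrable.
\end{lemma}

\begin{proof}
For a blind test $t$, the function $t^*=\sup_nS_nt/n$ is lower semicomputable.
By~\eqref{eq:maximal}, $P\{t^*>c\}\le1/c$. So $\sqrt{t^*}$ is $P$-integrable and
$t^*(x)<\infty$. By lower semicontinuity of $t$, we have
$\int t\,dR\le t^*(x)$.
\end{proof}

\begin{proposition}\label{prop:separated}
An ergodic $P$ is separated if and only if all its blindly random sequences are
typical.
\end{proposition}

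\begin{proof}
There are only countably many blind tests. If all of them are $Q$-integrable for
an ergodic $Q\ne P$, then $Q$-almost every sequence is blindly random for $P$
and is not typical for $P$.

Conversely, let $x$ be blindly random and not typical. Its empirical measures
have a limit point $R\ne P$, which is stationary. By Lemma~\ref{lem:limit},
almost every ergodic component of $R$ makes all blind tests for $P$ integrable.
These components are not almost all equal to $P$, so $P$ is not separated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:typical}, the notions coincide exactly when all blindly
random sequences are typical and all typical, blindly random sequences are
uniformly random. Apply Proposition~\ref{prop:separated} and
Theorem~\ref{thm:low}.
\end{proof}

\begin{remark}\label{rem:other}
Let $P\in\cS$, and let $x$ be typical for some ergodic $Q$. Then $x$ is blindly
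random for $P$ if and only if $\ut_\cS(x)<\infty$ and all blind tests for $P$
are $Q$-integrable. This follows from Lemma~\ref{lem:limit} and from
Theorem~\ref{thm:blind}(a) applied to $Q$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Block processes}

\begin{definition}
A \emph{block} is a word $11v$, where $v$ begins and ends with $0$ and does not
contain $11$. Let $p$ be a probability distribution on blocks with finite mean
length $\ell$, and let $P^\circ$ be the law of an infinite concatenation of
independent blocks with distribution $p$. The \emph{block process} of $p$ is the
measure $P$ given by
\begin{equation}\label{eq:block}
  \int f\,dP=\frac1\ell\sum_bp(b)\sum_{a=0}^{|b|-1}\int f(T^a(by))\,P^\circ(dy).
\end{equation}
The \emph{share} of $b$ is $p(b)|b|/\ell$, the probability of starting inside
$b$.
\end{definition}

The measure $P$ is stationary. It is ergodic, because a shift-invariant set is
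also invariant under deletion of the first block. The word $11$ occurs exactly
at the beginnings of blocks. Hence $P(11)=1/\ell$, and $P^\circ$ is $P$
conditioned on $11\Omega$.

We will use three simple facts. For any stationary measure, a shift of a blindly
random sequence is blindly random, since $t\circ T$ is a blind test whenever $t$
is. All prefixes of a blindly random sequence have positive measure. Finally, a
word of length at least $2$ without $11$, read from a position inside a block
$b$, is a subword of $b1$.

\begin{lemma}\label{lem:blocks}
For a block process, every blindly random sequence with infinitely many
occurrences of $11$ is typical.
\end{lemma}

\begin{proof}
We use Ku\v cera's argument~\cite{Kuc}. After a shift, the sequence $x$ is a
concatenation of blocks. Let $f$ be a basic function with $\int f\,dP<0$. By the
ergodic theorem, for a large integer $C$ the set $U=\{y:\sup_nS_nf(y)>C\}$ has
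$r=P^\circ(U)<1$.

Consider finite concatenations $u$ of blocks such that $S_nf>C$ on all of
$u\Omega$ for some $n\le|u|$. Let $W$ be the decidable set of those for which no
shorter initial concatenation has this property. Let $E_k$ be the union of the
cylinders $u_1\dots u_k11\Omega$ with $u_1,\dots,u_k\in W$. By independence,
$P(E_k)\le P^\circ(E_k)=r^k$. So $\sum_k1_{E_k}$ is integrable, and $x$ lies in
only finitely many $E_k$.

It follows that some shift of $x$ to the beginning of a block lies outside $U$.
Hence $\limsup_nS_nf(x)/n\le0$. Apply this to $1_w-q$ for rational $q>P(w)$ and
to $q-1_w$ for rational $q<P(w)$.
\end{proof}

\subsection{A separated measure that is not sample-low}

The following construction hides halting times in long blocks, in the spirit of
V'yugin's stationary measure with no computable rate of
convergence~\cite{Vyu}. A set $H$ is \emph{low for $K$} if
$\m(i\mid H)\lem\m(i)$. The halting set is not low for $K$; see~\cite{Nies}.

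\begin{theorem}\label{thm:halting}
For every infinite enumerable set $H$ of positive integers there is a separated
ergodic measure that is sample-low if and only if $H$ is low for $K$. In
particular, there is an ergodic measure for which all blindly random sequences
are typical, but some are not uniformly random.
\end{theorem}

\begin{proof}
Enumerate $H$ without repetitions, and let $e\in H$ appear at step $s_e\ge1$.
Put
\[
  b_e=11(0^e1)^{s_e}0,\qquad p(b_e)=4^{-e}/|b_e|,\qquad\sigma=\sum_{e\in H}p(b_e),
\]
and give probability $1-\sigma$ to the block $110$. Let $P$ be the block
process. The blocks that appear after step $s$ have total probability less than
$1/s$, so $\sigma$, $p$ and $P^\circ$ are computable. On the other hand,
\[
  1/P(11)=\ell=3(1-\sigma)+\sum_{e\in H}4^{-e}.
\]
Thus $P$ and $H$ are computable from each other, and
$\m(i\mid P)\eqm\m(i\mid H)$. Formula~\eqref{eq:block} shows that
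$\ell\cdot\sm_P(i)$ is lower semicomputable without an oracle. It is summable,
so $\sm_P(i)\eqm\m(i)$. This proves the claim about lowness.

By Lemma~\ref{lem:blocks} and Proposition~\ref{prop:separated}, it remains to
exclude a blindly random $x$ with finitely many occurrences of $11$. After a
shift there are none, and each prefix of $x$ is a subword of some $b1$ with
$p(b)>0$. If $x$ has infinitely many ones, it contains $010^e10$ for some
$e\ge1$. This forces $b=b_e$ for all long prefixes, which is impossible.
Otherwise we may shift to $x=0^\infty$. For $n\ge2$ the word $0^n$ occurs only
in blocks $b_e$ with $e\ge n$, so $P(0^n)\le\sum_{e\ge n}4^{-e}$. Then
$\sum_n1_{0^n}$ is integrable and is infinite at $x$.
\end{proof}

\begin{remark}
In the sense of Baire category, disagreement is the rule. For each lower
semicomputable $t\ge0$, the closed set $\{Q\in\cS:\int t\,dQ\le1\}$ has nowhere
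dense boundary in $\cS$. Suppose that $P$ avoids all these boundaries and that
$t$ is a blind test for $P$. Then for some $\varepsilon>0$ it is a test for all
measures $(1-\varepsilon)P+\varepsilon Q$ with $Q\in\cS$, so
$\varepsilon t$ is a test for $\cS$. Hence both $0^\infty$ and $1^\infty$ are
blindly random for $P$. Since the ergodic measures are comeager in $\cS$
\cite[Propositions 8.13, 8.14]{BGHRS}, a comeager set of them is not separated.
\end{remark}

\subsection{No Borel criterion}

Being sample-low is a Borel property of $P$. Being separated involves a
quantifier over all ergodic measures, and we now show that this quantifier
cannot be removed.

\begin{theorem}\label{thm:nonborel}
The set of ergodic measures for which blind and uniform randomness coincide is
complete coanalytic under Borel reductions. The reduction can be made to take
only sample-low values.
\end{theorem}

\begin{proof}
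Both notions of randomness are Borel relations between $x$ and $P$, so the set
is coanalytic. Call $\alpha\in\Omega$ \emph{finite} if it has finitely many
ones. By a theorem of Hurewicz \cite[Sections 27 and 33]{Kec}, among nonempty
compact $K\subseteq\Omega$, those consisting of finite sequences form a complete
coanalytic set. We will map each $K$ to a sample-low block process $P_K$, for
which the two notions coincide exactly when all members of $K$ are finite.

\emph{Types of blocks.} Let $\theta(\alpha)=\sum_{n\ge1}\alpha(n)4^{-n}\le1/3$.
If $\alpha,\beta$ differ among the first $n$ bits, then
$|\theta(\alpha)-\theta(\beta)|\ge\frac23\,4^{-n}$. Write $\#v$ for the number of
ones in $v$. A block $b=110z0$ has \emph{type} $\alpha$ if
$\bigl|\#v-\theta(\alpha)|v|\bigr|\le1$ for all subwords $v$ of $z$. In that case
\begin{equation}\label{eq:balance}
  \bigl|\#v-\theta(\alpha)|v|\bigr|\le3\quad
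  \text{for all subwords $v$ of $b1$ that do not contain $11$.}
\end{equation}
Let $z_\alpha(n)=\lfloor n\theta(\alpha)\rfloor-\lfloor(n-1)\theta(\alpha)\rfloor$.
This sequence does not contain $11$, and $110\,z_\alpha(1:N)\,0$ is a block of
type $\alpha$ for every $N\ge0$.

\emph{The construction.} List all nonnegative lower semicomputable functions as
$t_1,t_2,\dots$. List computably, without repetitions, all words ending in $1$
as $w_1,w_2,\dots$, and let $e_j=\#w_j$. Call a block $b$ \emph{$j$-suitable} if
\begin{enumerate}[(1)]
\item $|b|$ is an odd multiple of $2^{j+1}$;
\item $b$ has type $\alpha$ for some $\alpha\in K\cap w_j\Omega$;
\item the average of $\inf_{v\Omega}t_{e_j}$, over the nonempty suffixes $v$ of
$b$, exceeds $2^j$.
\end{enumerate}
Let $b_j$ be the first $j$-suitable block. If there is none, let $b_j$ be the
first block of length $2^{j+1}$ that has a type in $K$. Fix a type
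$\alpha_j\in K$ of $b_j$, chosen in $w_j\Omega$ in the first case. Let $P_K$ be
the block process in which $b_j$ has share $2^{-j}$; that is, $p(b_j)$ is
proportional to $2^{-j}/|b_j|$.

For fixed $b$ and $j$, the conditions on $K$ used here are closed, so $b_j$ is a
Borel function of $K$. The measure $P_K$ is computable, uniformly, from the
sequence $(b_j)$. Hence $K\mapsto P_K$ is Borel. Almost every sample contains
all the $b_j$, and the length of a block reveals its index. So almost every
sample computes $P_K$, and $P_K$ is sample-low by Remark~\ref{rem:sufficient}.

\emph{Case 1: some $\alpha\in K$ is not finite.} Let $Q$ be a limit of the
empirical measures of $z_\alpha$ along lengths $N_1<N_2<\dotsm$. It is
stationary and $Q(11)=0$. Suppose that a blind test $t_e$ for $P_K$ has
$\int t_e\,dQ=\infty$. Let $w_j$ be the prefix of $\alpha$ that ends with its
$e$th one, and take a basic $f$ with $0\le f\le t_e$ and $\int f\,dQ>2^j$.

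For each large $m$ choose $N$ within $2^{j+1}$ of $N_m$ so that the block
$110\,z_\alpha(1:N)\,0$ satisfies (1). As $m\to\infty$, the average of
$\inf_{v\Omega}f$ over its suffixes tends to $\int f\,dQ$. So $j$-suitable blocks
exist, and $b_j$ is one of them. By (3) and~\eqref{eq:block},
$\int t_e\,dP_K>2^{-j}2^j=1$, a contradiction.

Thus all blind tests for $P_K$ are $Q$-integrable, and $Q$-almost every sequence
is blindly random for $P_K$. Almost all of these sequences avoid $11$. They are
not typical for $P_K$, hence not uniformly random.

\emph{Case 2: all members of $K$ are finite.} By Lemma~\ref{lem:blocks} and
Theorem~\ref{thm:low}, it is enough to exclude a blindly random $x$ without
$11$. Each prefix $x(1:n)$ of such an $x$ is a subword of some $b_{j(n)}1$. Let
$\alpha\in K$ be a limit point of the types $\alpha_{j(n)}$. It is finite, so
$\theta(\alpha)$ is rational. By~\eqref{eq:balance}, $\theta(\alpha)$ is a limit
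point of $\#x(1:n)/n$.

Only finitely many $w_j$ are prefixes of $\alpha$. Let $M$ bound the lengths of
the corresponding blocks $b_j$. For $J\ge1$ put
\[
  \delta_J=4^{-1-\max_{j\le J}|w_j|},\qquad
  n_J=\max(M+1,\ 2^{J+1}+1,\ 3/\delta_J).
\]
Let $V_J$ be the set of $y$ such that, for some $n>n_J$, the word $y(1:n)$ does
not contain $11$ and $|\#y(1:n)/n-\theta(\alpha)|<\delta_J$. These sets are
uniformly effectively open, and all of them contain $x$.

Suppose that a concatenation of blocks, read from a position inside $b_j$ with
$j\le J$, lies in $V_J$ with witness $n$. Then
$|b_j|\ge n-1>\max(M,2^{j+1})$. So $b_j$ is $j$-suitable and $w_j$ is not a
prefix of $\alpha$. This gives $|\theta(\alpha_j)-\theta(\alpha)|>2\delta_J$.
But~\eqref{eq:balance} gives
$|\theta(\alpha_j)-\theta(\alpha)|<3/n+\delta_J<2\delta_J$, a contradiction.

Hence $P_K(V_J)\le\sum_{j>J}2^{-j}=2^{-J}$. The function $\sum_J1_{V_J}$ is a
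blind test that is infinite at $x$.
\end{proof}

Case 1 provides sample-low measures that are not separated. Together with
Theorem~\ref{thm:halting}, this shows that the two conditions of
Theorem~\ref{thm:main} are independent. The criterion also reaches measures that
the compactness theorem does not.

\begin{corollary}
Blind and uniform randomness coincide for some ergodic measure that belongs to
no effectively compact orthogonal class, stationary or not.
\end{corollary}

\begin{proof}
There are countably many such classes, so their union is an $F_\sigma$ set. By
Corollary~\ref{cor:compact}, its ergodic members form a Borel subset of the set
in Theorem~\ref{thm:nonborel}. That set is not Borel, so the inclusion is strict.
\end{proof}

\section{Questions for future discussion}

\begin{enumerate}[1.]
\item Remark~\ref{rem:other} describes blind randomness for sequences whose
frequencies define an ergodic measure. Does the same description hold when the
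limit measure is not ergodic? Lemma~\ref{lem:filling} is the step that uses
ergodicity.
\item Is there a version of Theorem~\ref{thm:main} for computable maps of
constructive metric spaces, or for actions of other amenable groups?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGHRS} L.~Bienvenu, P.~G\'acs, M.~Hoyrup, C.~Rojas, A.~Shen.
Algorithmic tests and randomness with respect to a class of measures.
\emph{Proc. Steklov Inst. Math.} 274 (2011), 34--89. arXiv:1103.1529.

\bibitem{CO} R.~V. Chacon, D.~S. Ornstein. A general ergodic theorem.
\emph{Illinois J. Math.} 4 (1960), 153--160.

\bibitem{DNWY} R.~Downey, A.~Nies, R.~Weber, L.~Yu. Lowness and $\Pi^0_2$
nullsets. \emph{J. Symbolic Logic} 71 (2006), 1044--1052.

\bibitem{Hoy} M.~Hoyrup. Computability of the ergodic decomposition.
\emph{Ann. Pure Appl. Logic} 164 (2013), 542--549.

\bibitem{Kec} A.~S. Kechris. \emph{Classical Descriptive Set Theory}.
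Springer, 1995.

\bibitem{KH07} B.~Kjos-Hanssen. Low for random reals and positive-measure
domination. \emph{Proc. Amer. Math. Soc.} 135 (2007), 3703--3709.

\bibitem{KH10} B.~Kjos-Hanssen. The probability distribution as a computational
resource for randomness testing. \emph{J. Logic and Analysis} 2(10) (2010),
1--13.

\bibitem{KMS} B.~Kjos-Hanssen, J.~S. Miller, R.~Solomon. Lowness notions,
measure and domination. \emph{J. London Math. Soc.} 85 (2012), 869--888.

\bibitem{Kraft} C.~Kraft. Some conditions for consistency and uniform
consistency of statistical procedures. \emph{Univ. California Publ. Statist.} 2
(1955), 125--141.

\bibitem{Kuc} A.~Ku\v cera. Measure, $\Pi^0_1$-classes and complete extensions
of PA. In \emph{Recursion Theory Week}, Lecture Notes in Math. 1141, Springer,
1985, 245--259.

\bibitem{Nies} A.~Nies. Lowness properties and randomness. \emph{Adv. Math.}
197 (2005), 274--305.

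\bibitem{Pet} K.~Petersen. \emph{Ergodic Theory}. Cambridge University Press,
1983.

\bibitem{Por} C.~P. Porter. Effective aspects of Bernoulli randomness.
arXiv:1903.09705.

\bibitem{Tak} H.~Takahashi. Universal test for Hippocratic randomness.
arXiv:1412.6988.

\bibitem{Vyu} V.~V. V'yugin. Ergodic theorems for individual random sequences.
\emph{Theoret. Comput. Sci.} 207 (1998), 343--361.

\end{thebibliography}

\end{document}
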